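# The exact minimax complexity of operator splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Performance estimation computes the worst case of a given splitting method. We compute the best worst case over all deterministic methods. For any linear coupling of monotone operators and convex functions, and any prescribed order of resolvent and forward evaluations, the minimax error equals the value of an explicit semidefinite program (SDP). A primal solution gives an optimal method, and duality gives an adversary against every other method. We also find optimal linear rates explicitly. For two operators the rate is $e^{-d}$, where $d$ is a hyperbolic distance between the operator classes. For an average of $m$ contractions evaluated cyclically, the optimal method accelerates, although acceleration is impossible for one contraction.

## 1. Introduction

Ryu, Taylor, Bergeling and Giselsson [1], building on [2, 3], showed that a small SDP gives the tight contraction factor of forward–backward, Douglas–Rachford and Davis–Yin splitting. They used it to tune these methods. This leaves the underlying question open: what is the best possible method under given assumptions?

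### Previous results

Exactly optimal methods have been found one problem class at a time:

- OGM for smooth convex minimization [4, 5];
- ITEM for the strongly convex case [6, 7];
- their composite versions [8, 9];
- Halpern-type methods for a single operator [10].

General design procedures include a constructive SDP approach [11], nonconvex optimization over fixed-step methods [12], and control synthesis [13]. To my knowledge, none comes with a general matching lower bound against all algorithms.

For two operators, tight rates are known within the Douglas–Rachford family [1, 14]. Under strong monotonicity and cocoercivity, they are also known for its two-stepsize extension [15, 16]. For a strongly monotone plus a monotone operator, the rate $O(1/N^2)$ is known [17], as is its optimal leading constant [18]. For sums of $m$ smooth strongly convex functions with condition number $\kappa$, the deterministic complexity has order $m\sqrt\kappa\log(1/\varepsilon)$ [19].

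### New results

1. **A general minimax theorem (Theorem 1).** One SDP gives the exact minimax error, for any number of operators and functions and any number of calls. A fixed-step method attains it, with memory independent of the number of calls. The lower bound allows arbitrary nonlinear algorithms with adaptive stepsizes.
2. **Two operators (Theorem 2, Corollary 3).** We find the optimal linear rate for the monotone classes of [1], including their intersections. We also find the exact error in the $O(1/N^2)$ regime.
3. **Finite sums (Theorem 4).** We find the exact optimal rates of cyclic methods. For non-gradient operators the cost per digit is $\Theta(\kappa+m\sqrt\kappa)$ evaluations, compared with $\Theta(m\kappa)$ when the sum is treated as one operator.

The results concern deterministic algorithms. Except in Theorem 2, the order of calls is fixed in advance. Theorem 1 covers distance and Bregman losses. It does not cover residual norms or intersections of operator classes.

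## 2. The minimax theorem

Let $H$ be an infinite-dimensional real Hilbert space. A linear form $X$ and a quadratic form $P$ on $\mathbb R^n$ act on $\xi\in H^n$ by
$$X\xi=\sum_a X_a\xi_a,\qquad P[\xi]=\sum_{a,b}P_{ab}\langle\xi_a,\xi_b\rangle .$$
Thus $(XU)[\xi]=\langle X\xi,U\xi\rangle$, and $P\succeq0$ implies $P[\xi]\ge0$.

**Instances.** Fix linear forms $X_i,U_i$ for $1\le i\le m$, and a set $F\subseteq\{1,\dots,m\}$. An instance consists of maximal monotone operators $A_i$ on $H$ and a solution $\xi^*\in H^n$, meaning that
$$u_i^*\in A_ix_i^*,\qquad\text{where } x_i^*=X_i\xi^*,\quad u_i^*=U_i\xi^*.$$
For $i\in F$ we require $A_i=\partial f_i$ with $f_i$ closed, proper and convex.

**Oracle.** Fix indices $i_1,\dots,i_N$ and nonempty intervals $\Gamma_k=[\gamma_k^-,\gamma_k^+]\cap(0,\infty)$, with $0\le\gamma_k^-\le\gamma_k^+\le\infty$. At call $k$ the algorithm chooses $z\in H$ and $\gamma\in\Gamma_k$ as arbitrary functions of the previous answers. It receives the unique pair $(x,u)$ with
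$$u\in A_{i_k}x,\qquad x+\gamma u=z.$$
If $i_k\in F$, it also receives $f_{i_k}(x)$. We assume
$$X_{i_k}+\gamma U_{i_k}\ne0\quad\text{for all }\gamma\in[\gamma_k^-,\gamma_k^+],\tag{ND}$$
where the condition at $\gamma=\infty$ means $U_{i_k}\neq0$.

**Loss.** Fix forms $Q,W\succeq0$, a possibly empty set $J\subseteq F$, and numbers $\omega_i>0$, $\eta_i\ge0$ for $i\in J$. Define
$$\varphi_i(x)=f_i(x)-f_i(x_i^*)-\langle u_i^*,x-x_i^*\rangle,\qquad
D_i(y)=\min_x\Big\{\varphi_i(x)+\frac{\|y-x-\eta_iu_i^*\|^2}{2\eta_i}\Big\},$$
with $D_i=\varphi_i$ if $\eta_i=0$. Thus $D_i$ is the Bregman divergence of $f_i$, or of its Moreau envelope, from the solution.

The algorithm outputs $\hat\xi\in H^n$ and $\hat y_i\in H$ for $i\in J$. The minimax risk is
$$\mathcal R=\inf_{\text{algorithms}}\ \sup_{\text{instances with }Q[\xi^*]\le1}\Big(W[\hat\xi-\xi^*]+\sum_{i\in J}\omega_iD_i(\hat y_i)\Big).$$

**The usual classes fit this model.** For $\mu<L\le\infty$, let $\mathcal S_{\mu,L}$ consist of the operators $A$ for which $A-\mu I$ is maximal monotone and $\frac1{L-\mu}$-cocoercive. The monotone, strongly monotone, cocoercive and Lipschitz classes are $\mathcal S_{0,\infty}$, $\mathcal S_{\mu,\infty}$, $\mathcal S_{0,1/\beta}$ and $\mathcal S_{-L,L}$.

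The standard substitution
$$\tilde u=u-\mu x,\qquad \tilde x=x-\frac{\tilde u}{L-\mu}$$
maps their graphs bijectively onto maximal monotone graphs. It also maps $L$-smooth $\mu$-strongly convex functions onto closed proper convex functions [3]. When $1+\alpha\mu>0$, evaluating $J_{\alpha A}=(I+\alpha A)^{-1}$ becomes a call with
$$\gamma=\frac1{L-\mu}+\frac{\alpha}{1+\alpha\mu}.$$
Forward evaluation is the case $\alpha=0$, $L<\infty$.

For the problem $0\in\sum_iA_ix$, take $\xi=(x,u_1,\dots,u_{m-1})$ and $u_m=-\sum_{i<m}u_i$. Then $n=m$, and (ND) holds automatically for $m\ge2$. The Davis–Yin setting has $n=3$.

**The program.** Its variables are $R\ge0$, $(a_k,\lambda_k,b_k)_{k\le N}$ and $\theta\in[0,1]^J$. Put
$$S_{i,k}=\sum_{j\le k,\ i_j=i}\lambda_j,\qquad Q_k=RQ-\sum_iS_{i,k}X_iU_i,\qquad
\Lambda_k=\begin{cases}\lambda_k,&i_k\notin F,\\ S_{i_k,k},&i_k\in F.\end{cases}$$
Write $X=X_{i_k}$ and $U=U_{i_k}$ when discussing call $k$. The constraints are
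$$a_k,b_k,\lambda_k\ge0,\quad a_kb_k\ge\lambda_k^2,\qquad \gamma_k^-a_k\le\Lambda_k,\quad b_k/\gamma_k^+\le\Lambda_k,\tag{1}$$
$$Q_{k-1}\succeq\tfrac14\big(a_kX^2+2\lambda_kXU+b_kU^2\big),\tag{2}$$
$$Q_N\succeq W+\sum_{i\in J}\frac{\omega_i(\theta_iX_i+\eta_iU_i)^2}{2\eta_i},\qquad \omega_i(1-\theta_i)\le S_{i,N}.\tag{3}$$
If $\eta_i=0$, omit its term in the sum and require $\theta_iX_i=0$. By Schur complements, all of these are linear matrix inequalities.

> **Theorem 1.** The risk $\mathcal R$ equals the minimum of $R$ subject to (1)–(3), and is infinite if the program is infeasible. Every feasible point gives a fixed-step method with loss at most $R\,Q[\xi^*]$ on every instance. This method stores $n+2|F|$ vectors between calls and uses no function values.

For distance losses, convex functions and monotone operators differ only in the definition of $\Lambda_k$. To interpret this, suppose (1) holds and $\lambda_k>0$. Then $g=b_k/\lambda_k$ satisfies $a_k\ge\lambda_k/g$, so
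$$\gamma_k^-\frac{\lambda_k}{\Lambda_k}\le g\le\gamma_k^+\frac{\Lambda_k}{\lambda_k},\qquad
a_kX^2+2\lambda_kXU+b_kU^2\succeq\frac{\lambda_k}{g}(X+gU)^2.\tag{4}$$
The number $g$ will be an effective stepsize. The whole advantage of convexity is that $g$ may lie outside $\Gamma_k$.

As a check, smooth convex minimization has $m=n=1$, $U=0$, $Q=X^2$, $W=0$, $\omega=1$ and $\gamma=\eta=1/L$. The constraints reduce to
$$L\lambda_k^2\le4R\Lambda_k,\qquad L\theta^2\le2R,\qquad 1-\theta\le\Lambda_N.$$
Equality gives the OGM recursion. This scalar problem also appears in [20].

## 3. The optimal method

The construction is in the spirit of Nesterov's estimate sequences and of set-membership filtering [21]. Fix a feasible point. Maintain $c\in H^n$ and, for $i\in F$, vectors $\bar x_i,\bar u_i$. All start at zero.

At call $k$, drop the indices $k$ and $i_k$. If $\lambda=0$, make any query and ignore the answer. Otherwise take $g$ from (4), let $\gamma$ be the nearest point of $\Gamma_k$ to $g$, and set
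$$p=\min(1,\gamma/g),\qquad q=\min(1,g/\gamma).$$
Then $p,q\in[\lambda/\Lambda,1]$, $\max(p,q)=1$ and $\gamma q=gp$. If $i_k\notin F$, then $p=q=1$ and the barred vectors are not needed.

1. Query $z=p(X+gU)c+(1-p)\bar x+\gamma(1-q)\bar u$ with step $\gamma$, and receive $(x,u)$.
2. Define $x',u'$ by $x=px'+(1-p)\bar x$ and $u=qu'+(1-q)\bar u$.
3. With $\dagger$ denoting the pseudoinverse, update
$$c^+=c-\tfrac\lambda2Q_k^\dagger(X-gU)^{\mathsf T}(u'-Uc),$$
$$\bar x^+=\bar x+\tfrac\lambda\Lambda(x'-\bar x),\qquad \bar u^+=\bar u+\tfrac\lambda\Lambda(u'-\bar u).$$

After the last call, output $\hat\xi=c$ and $\hat y_i=(1-\theta_i)\bar x_i+(\theta_iX_i+\eta_iU_i)c$.

**Proof of the guarantee.** Let $\psi_i(u)=f_i^*(u)-f_i^*(u_i^*)-\langle x_i^*,u-u_i^*\rangle$, where $f_i^*$ is the conjugate. Both $\varphi_i$ and $\psi_i$ are convex and nonnegative. On the graph of $\partial f_i$,
$$\varphi_i(x)+\psi_i(u)=\langle x-x_i^*,u-u_i^*\rangle.$$
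We show that the potential
$$V_k=Q_k[\xi^*-c]+\sum_{i\in F}S_{i,k}\big(\varphi_i(\bar x_i)+\psi_i(\bar u_i)\big),$$
evaluated after call $k$, does not increase. Terms of weight zero are omitted.

By construction, $x'+gu'=(X+gU)c$. Consider the quadratic polynomial
$$\Pi(\xi)=Q_{k-1}[\xi-c]-\lambda\langle X\xi-x',U\xi-u'\rangle.$$
The inner product is at most $\|(X+gU)(\xi-c)\|^2/(4g)$. Hence $\Pi\ge0$ by (2) and (4). Its quadratic part $Q_k$ is therefore positive semidefinite, and $\Pi$ attains its minimum. With $e=u'-Uc$,
$$\Pi(c+\delta)=Q_k[\delta]+\lambda\langle(X-gU)\delta,e\rangle+\lambda g\|e\|^2,$$
so $c^+$ is a minimizer. Consequently
$$Q_k[\xi^*-c^+]\le\Pi(\xi^*)=Q_{k-1}[\xi^*-c]-\lambda\langle x'-x^*,u'-u^*\rangle.\tag{5}$$
If $i_k\notin F$, monotonicity now gives $V_k\le V_{k-1}$.

Suppose $i_k\in F$ and $q=1$, so that $u'=u$. We have $p(x'-x^*)=p(x-x^*)+(1-p)(x-\bar x)$ and $u-u^*\in\partial\varphi(x)$. Therefore
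$$p\langle x'-x^*,u-u^*\rangle\ge p\big(\varphi(x)+\psi(u)\big)+(1-p)\big(\varphi(x)-\varphi(\bar x)\big).$$
It follows that
$$\begin{aligned}
&(\Lambda-\lambda)\big(\varphi(\bar x)+\psi(\bar u)\big)+\lambda\langle x'-x^*,u'-u^*\rangle\\
&\qquad\ge\Big(\Lambda-\frac\lambda p\Big)\varphi(\bar x)+\frac\lambda p\varphi(x)+(\Lambda-\lambda)\psi(\bar u)+\lambda\psi(u)\\
&\qquad\ge\Lambda\big(\varphi(\bar x^+)+\psi(\bar u^+)\big).
\end{aligned}$$
The last step uses convexity and $\lambda/p\le\Lambda$. Together with (5), this gives $V_k\le V_{k-1}$. The case $p=1$ follows by exchanging $(x,\varphi,p)$ with $(u,\psi,q)$.

Finally, insert $x=(1-\theta_i)\bar x_i+\theta_ix_i^*$ in the definition of $D_i$:
$$D_i(\hat y_i)\le(1-\theta_i)\varphi_i(\bar x_i)+\frac{\|(\theta_iX_i+\eta_iU_i)(c-\xi^*)\|^2}{2\eta_i}.$$
If $\eta_i=0$, then $\hat y_i=x$ and the last term is absent. By (3), the loss is at most $V_N\le V_0=R\,Q[\xi^*]$. ∎

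## 4. The matching lower bound

Fix $R\ge0$ for which (1)–(3) is infeasible. We force every algorithm to incur loss greater than $R$.

The adversary is a resisting oracle in the sense of Nemirovski and Yudin [22]. It constructs its answers adaptively, by a version with margins of the minimax proof of the Minty and Debrunner–Flor extension theorems.

### Step 1: compactness

Let $\mathcal D$ be the convex set given by $a_k,b_k,\lambda_k\ge0$, $a_kb_k\ge\lambda_k^2$ and $\theta\in[0,1]^J$. Relax each remaining inequality by $\epsilon$ or $\epsilon I$. Also replace the denominators $2\eta_i$ in (3) by $2(\eta_i+\epsilon)$, dropping the special rule for $\eta_i=0$.

The relaxed feasible set is bounded. Otherwise, normalizing an unbounded sequence gives a nonzero solution of (1)–(2) with $R=0$. Let $k$ be the first index with $(a_k,\lambda_k,b_k)\ne0$. Then $Q_{k-1}=0$ and $\Lambda_k=\lambda_k$.

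- If $\lambda_k>0$, then (4) gives $X+gU=0$ with $g\in\Gamma_k$.
- If $\lambda_k=0<a_k$, then $\gamma_k^-=0$ and $X=0$.
- If $\lambda_k=0<b_k$, then $\gamma_k^+=\infty$ and $U=0$.

Each case contradicts (ND). The same boundedness argument shows that the minimum in Theorem 1 is attained when the program is feasible.

The relaxed feasible sets are compact and nested, and any common point satisfies (1)–(3). Hence one of them is empty. Fix such an $\epsilon>0$.

### Step 2: separation

Convex separation gives multipliers, not all zero, whose Lagrangian for the relaxed system is nonpositive on $\mathcal D$. Denote them by:

- $Z_1,\dots,Z_{N+1}\succeq0$ for the matrix inequalities in (2) and (3);
- $\alpha_k\ge0$ for $b_k/\gamma_k^+\le\Lambda_k$;
- $\beta_k\ge0$ for $\gamma_k^-a_k\le\Lambda_k$;
- $\nu_i\ge0$ for $\omega_i(1-\theta_i)\le S_{i,N}$, with $\nu_i=0$ outside $J$.

Removing the additive $\epsilon$ terms makes the Lagrangian strictly negative.

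Let $E_1,\dots,E_{N+1}$ be orthogonal $n$-dimensional subspaces of $H$, to be positioned later. Choose $\zeta_k\in E_k^n$ with Gram matrix $Z_k$, so that $\operatorname{tr}(PZ_k)=P[\zeta_k]$. The hidden solution is $\xi^*=\sum_k\zeta_k$.

Evaluating the Lagrangian at $a=\lambda=b=0$ gives
$$R\,Q[\xi^*]<W[\zeta_{N+1}]+\sum_{i\in J}\omega_i\min_{0\le\theta\le1}\Big\{(1-\theta)\nu_i+\frac{\|(\theta X_i+\eta_iU_i)\zeta_{N+1}\|^2}{2(\eta_i+\epsilon)}\Big\}.\tag{6}$$
Scale the multipliers so that $Q[\xi^*]\le1$ and the right side exceeds $R$.

For $i\in F$, define the margins
$$\bar\alpha_{i,k}=\nu_i+\sum_{j>k,\ i_j=i}\alpha_j,\qquad \bar\beta_{i,k}=\sum_{j>k,\ i_j=i}\beta_j.$$
For $i\notin F$, set both to zero. At call $k$, abbreviate $\bar\alpha_{i_k,k},\bar\beta_{i_k,k}$ to $\bar\alpha,\bar\beta$, and put $s_k=\sum_{j>k}\langle X\zeta_j,U\zeta_j\rangle$.

For every $g>0$, the Lagrangian is bounded above along the ray $(a_k,\lambda_k,b_k)=t(1/g,1,g)$. Hence
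$$s_k+\frac{\|(X+gU)\zeta_k\|^2}{4g}+\alpha_k\frac g{\gamma_k^+}+\beta_k\frac{\gamma_k^-}g\ \ge\ \alpha_k+\beta_k+\bar\alpha+\bar\beta.$$
Let $\gamma\in\Gamma_k$. If $i_k\notin F$, taking $g=\gamma$ gives
$$\frac{\|(X+\gamma U)\zeta_k\|^2}{4\gamma}+s_k\ge0.\tag{7}$$
If $i_k\in F$, take $g=\gamma q/p$ with $p,q\in(0,1]$ and multiply by $pq$. Since $q^2\gamma/\gamma_k^+\le q$ and $p^2\gamma_k^-/\gamma\le p$, we obtain
$$\frac{\|(pX+\gamma qU)\zeta_k\|^2}{4\gamma}+(1-p)q\,\alpha_k+p(1-q)\beta_k+pq\,(s_k-\bar\alpha-\bar\beta)\ge0.\tag{8}$$
By continuity, (8) holds for all $p,q\in[0,1]$.

### Step 3: answering a query

Write $E_{\le k}=E_1\oplus\dots\oplus E_k$. Assume for now that query $k$ lies in $E_{\le k-1}$.

For each operator, the adversary keeps its answers $(x_j,u_j,v_j)$ and the record $(x^*,u^*,0)$, indexed by $*$. Here $v_j$ is the function value, and $v_j=0$ if $i\notin F$. Put
$$h_l=\langle x_l,u_l\rangle-v_l,\qquad G_{jl}=v_j+h_l-\langle x_j,u_l\rangle.$$
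After call $k$, the adversary maintains the following invariant.

- All answer vectors lie in $E_{\le k}$.
- For $i\notin F$, the answers together with $(x^*,u^*)$ form a monotone set.
- For $i\in F$, all answers $j,l$ satisfy $G_{jl}\ge0$, $G_{j*}\ge\bar\alpha_{i,k}$ and $G_{*l}\ge\bar\beta_{i,k}$.

Suppose the invariant holds after call $k-1$, and consider the query $(z,\gamma)$. Introduce an auxiliary index $o$. Let $x_o,u_o$ be the projections of $x^*,u^*$ onto $E_{\le k}$, and set
$$v_o=-\bar\beta,\qquad h_o=\langle x^*,u^*\rangle-\bar\alpha.$$
Define $G_{jl}$ by the same formula as before. Then $G_{oo}=s_k-\bar\alpha-\bar\beta$. In the rest of this step, $j$ and $l$ range over $o$ and the previous answers of operator $i_k$.

*Function case.* The invariant gives $G_{jo}\ge\alpha_k$ and $G_{ol}\ge\beta_k$ for $j,l\neq o$. A new answer $(x,u,v)$ with $x,u\in E_{\le k}$ preserves the invariant if
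$$\langle x,u_l\rangle-h_l\ \le\ v\ \le\ \langle x,u\rangle-\langle x_j,u\rangle+v_j\qquad\text{for all }j,l.$$
So it suffices to find $x,u\in E_{\le k}$ with $x+\gamma u=z$ and
$$\langle x,u\rangle-\langle x,u_l\rangle-\langle x_j,u\rangle+v_j+h_l\ge0\qquad\text{for all }j,l.\tag{9}$$

On the affine space $x+\gamma u=z$, these finitely many functions are concave and tend to $-\infty$ at infinity. By the minimax theorem, it is enough to show that every convex combination of them has a nonnegative maximum.

Let $(p_j)$ and $(q_l)$ be the marginals of the weights. Put $\tilde x=\sum p_jx_j$ and $\tilde u=\sum q_lu_l$. The combination equals $\langle x-\tilde x,u-\tilde u\rangle+\sum p_jq_lG_{jl}$, and its maximum is
$$\frac{\|z-\tilde x-\gamma\tilde u\|^2}{4\gamma}+\sum_{j,l}p_jq_lG_{jl}.\tag{10}$$
The component of $z-\tilde x-\gamma\tilde u$ in $E_k$ is $-(p_oX+\gamma q_oU)\zeta_k$. Thus (10) is at least the left side of (8) with $(p,q)=(p_o,q_o)$, and is nonnegative.

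*Operator case.* Preserving monotonicity is exactly (9) for $j=l$. The two marginals therefore coincide. The invariant gives $G_{jl}+G_{lj}\ge0$ unless $j=l=o$. Hence (10) is at least $p_o^2$ times the left side of (7), and is nonnegative.

In both cases the required answer exists.

### Step 4: arbitrary queries and the final instance

Position the subspaces during the run. After receiving query $z_k$, choose $E_k$ orthogonal to $E_{\le k-1}$ and to $z_1,\dots,z_k$. Write $z_k=z+z^\perp$, where $z$ is its projection onto $E_{\le k-1}$. Obtain $(x,u,v)$ from Step 3 and return $(x+z^\perp,u,v)$. This uses later subspaces only through the fixed matrices $Z_j$.

At the end, choose $E_{N+1}$ orthogonal to all earlier subspaces, queries and outputs. Every $z^\perp$ is then orthogonal to $E=E_{\le N+1}$.

For $i\notin F$, extend the records, including $*$, to a maximal monotone operator on $E$. Take its direct sum with the zero operator on $E^\perp$.

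For $i\in F$, define
$$f_i(x)=\min\Big\{\sum_jw_jv_j:\ \sum_jw_jx_j=P_Ex,\ \ w\ge0,\ \ \sum_jw_j=1\Big\},$$
where $j$ ranges over the records, including $*$, and $P_E$ is the orthogonal projection. This function is closed, proper and convex. The inequalities $G_{jl}\ge0$ give $f_i(x)\ge v_l+\langle u_l,x-x_l\rangle$, so $f_i$ interpolates every record.

This instance has solution $\xi^*$ and reproduces all answers. Since the outputs are orthogonal to $E_{N+1}$, we have $W[\hat\xi-\xi^*]\ge W[\zeta_{N+1}]$.

For $x\in\operatorname{dom}f_i$, let $w$ attain the minimum above and put $\theta=w_*$. Then
$$\varphi_i(x)=\sum_jw_jG_{j*}\ge(1-\theta)\nu_i,$$
and the component of $x$ in $E_{N+1}$ is $\theta X_i\zeta_{N+1}$. Therefore $D_i(\hat y_i)$ is at least the corresponding minimum in (6), including when $\eta_i=0$. The loss exceeds $R$, which proves Theorem 1. ∎

## 5. Two operators

For two operators, a direct argument also handles intersections of classes and adaptive orders of calls.

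Consider the maximal monotone operators that are $\mu$-strongly monotone, $\beta$-cocoercive and $L$-Lipschitz, where $0\le\mu<L\le\infty$, $\beta\ge0$ and $\mu\beta<1$. Associate with this class the set
$$D=\{\zeta\in\mathbb C:\ \operatorname{Im}\zeta>0,\ \ \operatorname{Re}\zeta\ge\mu,\ \ \operatorname{Re}\zeta\ge\beta|\zeta|^2,\ \ |\zeta|\le L\}.$$
This is the upper part of its scaled relative graph [23]. It is a nonempty intersection of closed half-planes for the hyperbolic metric $|d\zeta|/\operatorname{Im}\zeta$. Hyperbolic geometry was used for scaled relative graphs in [24].

Consider $0\in Ax+Bx$ with $A$ and $B$ in two such classes. Assume that $\mu_A+\mu_B>0$ and that at least one of $D_A,D_B$ is bounded in $\mathbb C$. Put
$$D_B'=\{-\bar\zeta:\zeta\in D_B\},\qquad d=\operatorname{dist}_{\rm hyp}(D_A,D_B'),\qquad\rho=e^{-d}.$$

> **Theorem 2.** We have $\rho<1$. There are $\alpha_A,\alpha_B>0$, depending only on the classes, for which the map $z\mapsto z^+$ given by
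> $$x=J_{\alpha_BB}z,\quad v=x+\tfrac{\alpha_A}{\alpha_B}(x-z),\quad y=J_{\alpha_AA}v,\quad z^+=y+\tfrac{\alpha_B}{\alpha_A}(y-v)$$
> is a $\rho$-contraction. Its fixed point $z^*$ gives the solution $x^*=J_{\alpha_BB}z^*$.
>
> Conversely, take any deterministic algorithm making $2N$ resolvent calls, with adaptive order and stepsizes. On some instance its output $\hat y$ satisfies both
> $$\|\hat y-z^*\|\ge\rho^N\|z^*\|>0\qquad\text{and}\qquad\|\hat y-x^*\|\ge\rho^N\|x^*\|>0.$$

The iteration has the form studied in [15, 16]. Started at zero, it is exactly optimal for estimating $z^*$, for every $N$.

**Proof.** The closures of $D_A$ and $D_B'$ in $\mathbb C\cup\{\infty\}$ are disjoint. Sequences at bounded hyperbolic distance have the same boundary limits. Hence $d$ is attained at some $a\in D_A$, $b\in D_B'$, and $d>0$.

Since $\operatorname{Re}b<\operatorname{Re}a$, the geodesic through these points is a semicircle. Its endpoints satisfy
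$$\sigma_-<\operatorname{Re}b\le0\le\operatorname{Re}a<\sigma_+.$$
Set $\alpha_A=-1/\sigma_-$ and $\alpha_B=1/\sigma_+$. For a suitable $\tau>0$, the isometry
$$M(\zeta)=\tau\,\frac{1+\alpha_A\zeta}{1-\alpha_B\zeta}$$
sends $a$ to $\mathrm i$ and $b$ to $\mathrm i\rho$. By the nearest-point property of convex sets,
$$M(D_A)\subseteq\{|\zeta|\ge1\},\qquad M(D_B')\subseteq\{|\zeta|\le\rho\}.$$

For independent $x,u\in H$, identify their span with $\mathbb C$, oriented so that the ratio $u/x$ has positive imaginary part. The substitution
$$s=x-\alpha_Bu,\qquad t=\tau(x+\alpha_Au)$$
gives $t/s=M(u/x)$. Differences of graph points therefore satisfy
$$\|\Delta s\|\le\|\Delta t\|\ \text{ on }\operatorname{gra}A,\qquad\|\Delta t\|\le\rho\|\Delta s\|\ \text{ on }\operatorname{gra}(-B).$$
This extends to dependent differences. Indeed, the class constraints are linear in the Gram matrix, so we may add a small multiple of an admissible positive definite Gram matrix and pass to the limit.

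The iteration finds the point of $\operatorname{gra}(-B)$ with $s=z$, then finds the point of $\operatorname{gra}A$ with the same $t$, and returns its $s$. It is therefore a $\rho$-contraction. Its fixed point corresponds to the unique common point of the two graphs.

For the lower bound, take an orthonormal sequence $(e_j)$ and define $(x^*,u^*)$ by
$$s^*=\sum_{k\ge0}\rho^ke_{2k+1},\qquad t^*=\sum_{k\ge1}\rho^ke_{2k}.$$
Define the operators blockwise.

- On $\operatorname{span}(e_{2k+1},e_{2k+2})$, $k\ge0$, the components have $t/s=\mathrm i\rho$, so $u/x=b$. Let $-B$ be multiplication by $b$.
- On $\operatorname{span}(e_{2k},e_{2k+1})$, $k\ge1$, they have $u/x=a$. Let $A$ be multiplication by $a$.
- On $\operatorname{span}(e_1)$, let $A$ be affine with slope $\mu_A$ through the component of $(x^*,u^*)$.
- On the orthogonal complement of all the $e_j$, use $\mu_AI$ and $\mu_BI$.

These operators belong to their classes, and $Ax^*=u^*=-Bx^*$. Every resolvent maps $\operatorname{span}(e_1,\dots,e_{k-1})$ into $\operatorname{span}(e_1,\dots,e_k)$.

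As in Step 4, choose $e_k$ after query $k$, orthogonal to all queries so far. The answer then does not depend on later basis vectors. Choose the $e_j$ with $j>2N$ orthogonal to all queries and to the output. Every nontrivial linear combination of $s^*$ and $t^*$ is nonzero, and its projection onto these last vectors has exactly $\rho^N$ times its norm. Apply this to $z^*=s^*$ and to $x^*$. ∎

For the two settings solved in [1], where $A$ is $\mu$-strongly monotone, we obtain the following rates.

| Assumption on $B$ | Distance | Optimal rate $\rho$ |
|---|---|---|
| $\beta$-cocoercive | $\cosh d=1+2\mu\beta$ | $(\sqrt{1+\mu\beta}-\sqrt{\mu\beta})^2$ |
| monotone and $L$-Lipschitz | $\sinh d=\mu/L$ | $L/(\mu+\sqrt{\mu^2+L^2})$ |

Both follow by minimizing $\sinh d=(\mu-\operatorname{Re}\zeta)/\operatorname{Im}\zeta$ over $D_B'$. The first rate is attained in [16], and Theorem 2 shows that no deterministic algorithm improves it. In the second setting with $\mu=1$ and $L=4$, optimally tuned Douglas–Rachford has $\rho^2\approx0.76$ [1], while the optimum is $\rho^2\approx0.61$.

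Without a Lipschitz assumption, Theorem 1 gives the exact sublinear error.

> **Corollary 3.** Let $A$ and $B$ be maximal monotone, with $A$ being $\mu$-strongly monotone. Suppose $u^*\in Ax^*$, $-u^*\in Bx^*$ and $\|x^*\|^2+\|u^*\|^2\le1$. With $N$ resolvent calls to each operator, in the order $A,B,\dots,A,B$, the minimax value of $\|\hat x-x^*\|^2$ is
> $$\big(\sqrt{1+\mu^2}+(2N-1)\mu\big)^{-2}.$$
> The value is the same for subdifferentials.

**Proof.** Here $(X_1,U_1)=(x,u-\mu x)$ and $(X_2,U_2)=(x,-u)$. Put $t_k=\sqrt{1+\mu^2}+(2k-1)\mu$.

Divide a feasible point by $R>0$. Each $Q_j$ then has the form $\tau^2x^2-\delta xu+u^2$, where $\tau^2=1+\mu S_{1,j}$ and $\delta=S_{1,j}-S_{2,j}$. Positive semidefiniteness means $|\delta|\le2\tau$.

Calls to $B$ leave $\tau$ unchanged. A call to $A$ raises $\tau^2$ by $\mu$ times the increase in $\delta$. The value $\tau_k$ after the $k$th call to $A$ therefore satisfies
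$$\tau_1^2-1\le2\mu\tau_1,\qquad\tau_k^2-\tau_{k-1}^2\le2\mu(\tau_k+\tau_{k-1}).$$
Thus $\tau_k\le t_k$, and (3) gives $1/R\le t_N^2$.

For equality, use $(a,\lambda,b)=(\lambda/g,\lambda,\lambda g)$. In round $k$, take $g=1/(t_k-\mu)<1/\mu$ for $A$ and $g=1/t_k$ for $B$. Take $\lambda=4/g$, except that $\lambda=2t_1$ at the first call and $\lambda=2t_N$ at the last. The successive forms are $(t_kx-u)^2$ and $(t_kx+u)^2$, except that the last is $t_N^2x^2+u^2$. Constraint (2) holds by substitution, using $\lambda\le4/g$ at the two exceptional calls. ∎

## 6. Finite sums

Consider $\sum_{i=1}^mA_ix=0$ with $A_i\in\mathcal S_{\mu,L}$ and $0<\mu<L<\infty$. Put
$$\kappa=L/\mu,\qquad r=\frac{\kappa-1}{\kappa+1}.$$
Equivalently, we seek the fixed point of the average of $m$ arbitrary $r$-contractions $C_i=I-\frac2{L+\mu}A_i$.

Use the coordinates $\xi=(y_1,\dots,y_m)$, where $y_i^*=-C_ix^*/r$. Then $x=-\frac rm\sum_iy_i$. Call the operators cyclically. Let $\mathcal R_N$ be the minimax value of $\|\hat x-x^*\|^2$ after $N$ calls, for any fixed $Q\succ0$. Define
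$$\sigma(\rho)=\frac rm\sum_{i=1}^m\rho^{m+1-2i},\qquad\bar s(\rho)=\frac{\rho^{m+1}}{2-\rho^{2m}}.$$

> **Theorem 4.** The optimal rate per call, $\lim_N\mathcal R_N^{1/(2N)}$, exists. It is the unique $\rho\in(0,1)$ satisfying:
>
> **(a)** $\sigma(\rho)=1$, for resolvent oracles with $m\ge2$, whether or not the $A_i$ are gradients;
>
> **(b)** $\sigma(\rho)=\rho$, for forward evaluations of operators;
>
> **(c)** $\sigma(\rho)=\dfrac{\rho+\bar s(\rho)}{1+\rho\bar s(\rho)}$, for gradient evaluations of $L$-smooth $\mu$-strongly convex functions.

**Proof.** After rescaling $\tilde u$ by $1/(L-\mu)$, we have $X_i=(x-y_i)/2$ and $U_i=(x+y_i)/2$. The step interval is $\Gamma=\{1\}$ for forward evaluations and $[1,\kappa]$ for resolvents, including their limits.

Fix $\rho\in(0,1)$. Let $I_\rho=\Gamma$ for operators, and let
$$I_\rho=\big[\gamma^-(1-\rho^{2m}),\ \gamma^+/(1-\rho^{2m})\big]$$
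for functions. Consider the condition that, for some $g\in I_\rho$ and $t=\frac{g-1}{g+1}$,
$$P:=\sum_{i=1}^m\rho^{-2(i-1)}(y_i^2-x^2)\ \succeq\ (\rho^{-2m}-1)\frac{(x+ty_1)^2}{1-t^2}.\tag{11}$$
Note that $(X_1+gU_1)^2/g=(x+ty_1)^2/(1-t^2)$.

Divide the program by $R$, so that $Q_0=Q$ and (3) reads $Q_N\succeq x^2/R$. Write $S_k=S_{i_k,k}$, with $S_k=0$ for $k\le0$.

*If (11) holds with $P\succ0$, then $\mathcal R_N=O(\rho^{2N})$.* Take $S_k=\epsilon\rho^{-2k}$ for $k\ge1$. Use effective step $1$ for $k\le m$ and $g$ afterwards. The first $m$ constraints (2) hold for small $\epsilon$ because $Q\succ0$. The later ones follow from (11) by cyclic relabeling. Finally, $Q_N\succeq c\rho^{-2N}I$ for some $c>0$ and all $N\ge m$.

*If $\liminf_N\mathcal R_N/\rho^{2N}=0$, then (11) holds.* By Theorem 1, there are feasible points with $R>0$ and $R/\rho^{2N}\to0$ along a subsequence. Extend each by $a_k=\lambda_k=b_k=0$ for $k>N$. After cyclic relabeling, (2) gives, for every $k\ge1$,
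$$CI+\sum_{i=1}^mS_{k-m+i-1}(y_i^2-x^2)\succeq a_kX_1^2+2\lambda_kX_1U_1+b_kU_1^2,$$
where $C$ depends only on $Q$.

Multiply by $\rho^{2k}$ and sum over $k$, denoting the resulting sums by hats. Then $\hat\lambda=(1-\rho^{2m})\hat S$. The hatted variables satisfy the conic constraints (1), so (4) gives some $g\in I_\rho$ with
$$C'I+\rho^{2m}\hat S\,P\succeq\frac{\hat\lambda}{g}(X_1+gU_1)^2.$$
The terminal constraint forces $\sum_k\lambda_k\ge c/R-C''$ for some $c>0$. Hence $\hat\lambda\ge\rho^{2N}\sum_k\lambda_k\to\infty$. Divide by $\rho^{2m}\hat S$ and use compactness of $I_\rho$ to obtain (11).

*Solving (11).* Put $\sigma=\sigma(\rho)$, $e=r\rho^{m-1}/m$ and $s=t\rho^{1-m}$. Then
$$\sum_i\rho^{-2(i-1)}=\frac\sigma e,\qquad\rho^{-2m}-1=\frac\sigma e(\rho^{-2}-1).$$
In the inner product dual to $\sum_i\rho^{-2(i-1)}y_i^2$, the linear forms satisfy
$$\langle x,x\rangle=e\sigma,\qquad\langle x,ty_1\rangle=-es,\qquad\langle y_1,y_1\rangle=1.$$
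Thus $P\succ0$ exactly when $\sigma<1$. By a Schur complement, (11) is equivalent to
$$\begin{pmatrix}\dfrac1\sigma-\sigma&s-\sigma\\[2mm] s-\sigma&\dfrac{\rho^2-s^2}{\sigma(1-\rho^2)}-\sigma+2s\end{pmatrix}\succeq0.$$
The determinant is
$$\frac{\rho^2(1-\sigma s)^2-(\sigma-s)^2}{\sigma^2(1-\rho^2)}.$$
So (11) implies $\sigma\le1$ and $|\sigma-s|\le\rho|1-\sigma s|$, and the converse holds when $\sigma<1$.

In case (a), the admissible values of $s$ include $[0,r\rho^{1-m}]$, which contains $\sigma$. Thus $\sigma<1$ is sufficient and $\sigma\le1$ is necessary.

In the other cases the admissible values are $|s|\le s_0<1$, with $s_0=0$ in (b) and $s_0=\bar s(\rho)$ in (c). The condition is then solvable exactly when $\sigma\le(\rho+s_0)/(1+\rho s_0)$, and this forces $\sigma<1$.

In each of (a)–(c), the left side minus the right side is strictly decreasing in $\rho$. It is positive near $0$ and equals $r-1<0$ at $1$. The two implications above identify its root with the optimal rate. ∎

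### Consequences

Write $\rho=e^{-h}$, so that $\sigma=r\sinh(mh)/(m\sinh h)$. The asymptotic number of calls per digit is proportional to $1/h$.

**Resolvents and gradients.** For fixed $m$, we have $\sigma/r=1+(m^2-1)h^2/6+O(h^4)$. The right side of (c) is $1-(3m+1)h^2/2+O(h^3)$. Hence, as $\kappa\to\infty$,
$$h\sim\sqrt{\frac{12}{(m^2-1)\kappa}}\quad\text{in (a)},\qquad h\sim\sqrt{\frac{12}{(m^2+9m+2)\kappa}}\quad\text{in (c)}.$$
For $m=1$, case (c) gives $\rho=1-1/\sqrt\kappa$, the optimal full-gradient rate [6, 7]. For large $m$ and $\kappa\to\infty$, the optimal cyclic gradient method needs fewer passes than the optimal full-gradient method, by a factor approaching $\sqrt{12}$.

**Contractions.** In case (b), use
$$1+\frac{(m^2-1)h^2}6\le\frac{\sinh(mh)}{m\sinh h}\le e^{m^2h^2/2}.$$
This gives
$$1/h=\Theta(\kappa+m\sqrt\kappa),$$
uniformly for $m\ge1$ and $\kappa\ge2$. Once $m\ge\sqrt\kappa$, only $O(\sqrt\kappa)$ passes per digit are needed, without any gradient structure.
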